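\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\os}{\overline{\sigma}}

\title{Candid Selection in Signaling and Cheap-Talk Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give one criterion that selects a unique equilibrium outcome in both the Spence model and the Crawford--Sobel model, answering a question of Zeng (2025). A group of types is \emph{candid} if its members gain nothing from being mistaken for the other types with whom they pool. An equilibrium is \emph{candor-proof} if no candid group of another equilibrium prefers that equilibrium. In the Crawford--Sobel model, the selected outcome has the largest number of actions, and the regularity condition (M) is not needed. In the Spence model, it has a closed form for every distribution of types. Both results rest on one theory for single-crossing games, covering cheap talk, costly signals and burned money. In each such game, some equilibrium gives every type at least what it could obtain in any equilibrium played without the types above it.
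\end{abstract}

\noindent\textbf{JEL codes:} C72, D82, D83

\section{Introduction}

An informed party can influence an uninformed one by taking a costly action, as in Spence (1973), or by talking, as in Crawford and Sobel (1982). The two models share an extensive form, and both have many equilibria. Yet their equilibria are selected by different tools.

For costly signals, the usual tools restrict off-path beliefs (Cho and Kreps, 1987; Banks and Sobel, 1987). They eliminate nothing under cheap talk, where every message can be put on path. For cheap talk, the usual tool is the NITS condition of Chen, Kartik and Sobel (2008). It presupposes a lowest type, and its uniqueness theorem uses Crawford and Sobel's regularity condition (M). It eliminates nothing in the basic Spence model, where the lowest type never wants to be identified.

Restrictions on off-path beliefs also face the Stiglitz critique. They change the meaning of one message and ignore the effect on the others. Mailath, Okuno-Fujiwara and Postlewaite (1993) avoid this problem by letting only an equilibrium challenge an equilibrium. Zeng (2025) strengthens their test through an unraveling argument. His criterion, persuasiveness, selects the lexicographically maximum outcome in monotone signaling games with finitely many types. It does not single out the most informative equilibrium of the Crawford--Sobel model. He leaves open whether any one criterion selects uniquely in both models.\footnote{Ranking equilibria by the sender's ex ante payoff is not an answer in this spirit. That ranking changes when the payoff of one type is rescaled, although the equilibria and all interim preferences stay the same.}

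This paper provides such a criterion. The types who pool in an equilibrium usually disagree about whether it is better than an alternative, and the issue is whose opinion should count. Some members of a pool want to be mistaken for other members. Their payoff is borrowed, so they cannot speak for the pool alone. We call a group within a pool \emph{candid} if its members gain nothing from being mistaken for the rest. An equilibrium \emph{objects} to another if one of its candid groups prefers it. An equilibrium is \emph{candor-proof} if no equilibrium objects to it. The definition uses no order on types or messages, and it compares only equilibria.

As an illustration, take the two-type Spence model. The high type is candid whether it pools or separates. The low type is candid when it separates, but not when it pools. Hence the low type's taste for pooling is not an objection, whereas the high type's is. The selected outcome is pooling exactly when the high type weakly prefers it.

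The difficulty is existence. A candor-proof equilibrium must satisfy the candid groups of all equilibria at once. We study \emph{ordered} games, in which preferences are single-crossing and the sender wants to be overestimated. Types may have any compactly supported distribution, and strategies may be mixed. We obtain four results.

First, every ordered game has an equilibrium in which each type does at least as well as in any equilibrium of the game without the higher types. No candid group of any equilibrium is strictly better off than it is there (Theorem~\ref{thm:general}). Second, if types are finite or talk is cheap, a candor-proof equilibrium exists and objects to every equilibrium with different sender payoffs (Theorem~\ref{thm:unique}). Third, in the Crawford--Sobel model the selected outcome is unique without condition (M), and its actions interlace those of every other equilibrium (Theorem~\ref{thm:CS}). Fourth, in the Spence model the selected outcome is unique for every prior, and its pools are obtained by convexifying the quantile function of ability (Theorem~\ref{thm:spence}).

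Section~\ref{sec:setup} describes the games, and Section~\ref{sec:candid} defines the criterion. Section~\ref{sec:ordered} states the theorems. Section~\ref{sec:discussion} treats burned money, other games, and the limits of the results. Sections~\ref{sec:literature} and \ref{sec:conclusion} discuss earlier work and open questions. Complete proofs are in Appendix~\ref{sec:proofs}.

\section{Setup}\label{sec:setup}

A sender privately learns a type $t\in T$, drawn from a full-support prior $p$, and sends a message $(m,w)\in M\times W$. We call $m$ the \emph{signal} and $w$ the \emph{word}. A receiver sees the message and takes an action $a\in A$. The sets $T$, $M$ and $A$ are compact metric spaces, and $W$ is either a singleton or $[0,1]$. The payoffs $u_S(t,m,a)$ and $u_R(t,m,a)$ are continuous and do not depend on the word. A standard signaling game has one word, and a cheap-talk game has one signal. Let $\BR(m,q)$ be the set of the receiver's optimal actions after signal $m$ under the belief $q\in\Delta(T)$.

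\begin{definition}
An \emph{equilibrium} $\sigma=(\sigma_S,\sigma_R,\mu)$ consists of Borel mixed strategies and beliefs with three properties. Every type puts probability one on optimal messages. After every message, the receiver puts probability one on actions that are optimal given $\mu$. Finally, $\mu$ is a regular conditional distribution of the type given the message.
\end{definition}

Let $U_\sigma(t)$ be the equilibrium payoff of type $t$. It is continuous in $t$, being the supremum of an equicontinuous family. Two equilibria are \emph{payoff-equivalent} if these functions coincide.

A message results in a \emph{treatment} $x=(m,\alpha)$, made of its signal and the receiver's response $\alpha\in\Delta(A)$. The \emph{outcome} $\pi_\sigma$ is the joint distribution of $(t,x)$. A \emph{pool} of $\sigma$ is a non-empty set of the form
\[
P_\sigma(x)=\{t\in T\mid (t,x)\in\supp\,\pi_\sigma\}.
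\]
Types who use different words for the same treatment thus belong to the same pool. A pool may be a singleton, and every type belongs to some pool. Whenever $P_\sigma(x)\ne\emptyset$, continuity gives $u_S(t,x)\le U_\sigma(t)$ for all $t$, with equality on $P_\sigma(x)$.

\section{Candid Selection}\label{sec:candid}

\subsection{Disagreement Within a Pool}

The test of Mailath, Okuno-Fujiwara and Postlewaite (1993) asks that all senders of a message prefer the challenging equilibrium. The following example shows why unanimity is too much to ask under cheap talk.

\begin{example}[Uniform-Quadratic Cheap Talk]\label{ex:CS}
Types are uniform on $[0,1]$, $u_R=-(a-t)^2$, and $u_S=-(a-t-\frac1{20})^2$. There are three equilibrium outcomes.
\begin{center}
\begin{tabular}{ccc}
\toprule
 & Interior cutoffs & Actions\\
\midrule
$\sigma^1$ & none & $1/2$\\
$\sigma^2$ & $2/5$ & $1/5,\ 7/10$\\
$\sigma^3$ & $2/15,\ 7/15$ & $1/15,\ 3/10,\ 11/15$\\
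\bottomrule
\end{tabular}
\end{center}
The types near $2/15$ and near $7/15$ strictly prefer $\sigma^2$ to $\sigma^3$. Every pool of $\sigma^3$ contains such types, so none is unanimous against $\sigma^2$.
\end{example}

Each of these dissenters is pooled in $\sigma^2$ with higher types for whom it would like to be mistaken. The only types in $\sigma^2$ with no such motive are the tops of the two pools, $2/5$ and $1$. Both strictly prefer $\sigma^3$. Type $1$ also strictly prefers $\sigma^3$ to $\sigma^1$, and it has no wish to be mistaken for anyone in $\sigma^3$. If only types with nothing to hide are heard, the choice is therefore $\sigma^3$.

\subsection{Candor}

We now express this idea without an order on types. For a non-empty closed set $L\subseteq T$, let
\[
B(t,m,L)=\max\{u_S(t,m,a)\mid a\in\BR(m,q),\ q\in\Delta(L)\}.
\]
This is the most that type $t$ can hope for after signal $m$ if the receiver knows that the type lies in $L$.

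\begin{definition}
Let $P$ be a pool whose signal is $m$. A non-empty closed set $L\subseteq P$ is \emph{candid} if $B(t,m,L)=B(t,m,P)$ for all $t\in L$.
\end{definition}

Thus a candid group gives up nothing it could hope for by disclosing that the type lies in $L$. A single type is candid if being identified is as good for it as any belief on its pool.

\begin{definition}
An equilibrium $\sigma'$ \emph{objects} to an equilibrium $\sigma$ if some pool of $\sigma'$ contains a candid set $L$ such that $U_{\sigma'}(t)\ge U_\sigma(t)$ for all $t\in L$, strictly for some $t\in L$. It \emph{strictly objects} if the inequality is strict throughout $L$. An equilibrium is \emph{candor-proof} if no equilibrium objects to it.
\end{definition}

The criterion is unaffected by relabeling types, signals or actions, or by rescaling the payoff of any type. Every payoff it compares is an equilibrium payoff, so all imitation has already been taken into account, as the Stiglitz critique requires. A whole pool is always candid. Hence an equilibrium objects to every equilibrium that it Pareto-dominates for the sender's types.

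\section{Ordered Signaling Games}\label{sec:ordered}

We now let $T\subset\mathbb R$ be any compact set, with minimum $t^l$ and maximum $t^h$. The sets $M=[m^l,m^h]$ and $A$ are compact intervals, and $M$ may be a point.

\begin{assumption}[Monotone Responses]\label{A1}
The derivative $h=\partial u_R/\partial a$ is continuous, strictly decreasing in $a$, and strictly increasing in $t$. For all $t$ and $m$, $h(t,m,\cdot)$ has a zero in $A$.
\end{assumption}

The receiver then has a unique best response $y(m,q)$. It is continuous and solves $\int h(t,m,a)\,dq(t)=0$. We write $y(m,t)$ when the belief is concentrated on $t$. All equilibrium treatments lie in the compact set
\[
X=\{(m,a)\mid y(m,t^l)\le a\le y(m,t^h)\}.
\]

\begin{assumption}[Upward Bias]\label{A2}
There is $\varepsilon>0$ such that, for all $t$ and $m$, $u_S(t,m,\cdot)$ is strictly increasing on $\{a\in A\mid a\le y(m,t)+\varepsilon\}$.
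\end{assumption}

Every type would like to be overestimated at least slightly. A downward bias is covered by reversing the orders.

\begin{assumption}[Single-Crossing]\label{A3}
There is a continuous index $z:X\to\mathbb R$ such that, for distinct $x,x'\in X$:
\begin{itemize}
\item if $z(x)<z(x')$ and $t<t'$, then $u_S(t,x')\ge u_S(t,x)$ implies $u_S(t',x')>u_S(t',x)$;
\item if $z(x)=z(x')$, then one of the two is strictly preferred by all types.
\end{itemize}
\end{assumption}

The index is the signal in the Spence model and the action in the Crawford--Sobel model. For the last assumption, let $\underline u(t)=\max_m u_S(t,m,y(m,t^l))$ be the best payoff of a type who is taken for the lowest type.

\begin{assumption}[Messages]\label{A4}
One of the following holds.
\begin{itemize}
\item[(a)] \emph{Cheap talk.} $M$ is a point, $W=[0,1]$, $z(m,a)=a$, and $u_S$ is strictly quasi-concave in $a$.
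\item[(b)] \emph{Costly signals.} First, $u_S(t,m^h,a)<\underline u(t)$ whenever $t<t^h$ and $(m^h,a)\in X$. Second, $z(m,a)<z(m',y(m',q))$ whenever $(m,a)\in X$, $a<y(m,q)$ and $m<m'$. Third, $W=[0,1]$ or $u_S$ is strictly increasing in $a$.
\end{itemize}
\end{assumption}

In case (b), the largest signal is prohibitively costly, higher signals raise the index, and there are enough messages to name the treatments in use.

\begin{definition}
A game is \emph{ordered} if it satisfies Assumptions~\ref{A1}--\ref{A4}.
\end{definition}

The Crawford--Sobel model with an upward bias is ordered. So are the monotone signaling games of Zeng (2025), provided that $M$ and $A$ are compact, $h$ is continuous, and best responses are interior. The class also contains games between the two. Let $T\subseteq A=W=[0,1]$, $u_R=-(a-t)^2$, and
\begin{equation}\label{eq:hybrid}
u_S=-(a-t-b)^2-(1-\kappa t)m,\qquad b>0,\quad 0\le\kappa<1,
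\end{equation}
with $m^l=0$ and $m^h$ either zero or large. Up to a function of $t$, this payoff is $2tz-(a-b)^2-m$ with $z=a+\kappa m/2$. It is strictly decreasing in $m$ along each level set of $z$, so the game is ordered.

Our first result holds throughout the class. The \emph{truncated game} $G^t$ is obtained by deleting the types above $t$ and conditioning the prior. We consider it whenever the conditional prior is defined and has $t$ in its support.

\begin{theorem}\label{thm:general}
Every ordered game has an equilibrium $\os$ such that:
\begin{enumerate}
\item[(i)] no equilibrium strictly objects to $\os$;
\item[(ii)] $U_{\os}(t)\ge U_{\sigma}(t)$ for every truncated game $G^t$ and every equilibrium $\sigma$ of $G^t$;
\item[(iii)] $U_{\os}(t)\ge\underline u(t)$ for all $t$.
\end{enumerate}
\end{theorem}

Proof Sketch: We relax equilibrium by allowing the receiver to take less than the best response. Relaxed solutions can be spliced. If a solution for the types up to $t$ is better for $t$, we can insert it without hurting any higher type. Compactness then yields a relaxed solution that beats all truncated ones at once. If the receiver's constraint were slack at some pool, its top type could be given more in a truncated solution. Hence the relaxed solution is an equilibrium. See Appendix~\ref{sec:proof1}.

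Part (ii) explains why the types who are not candid go along with $\os$. Offer $\os$ to the types from the top down. Once the higher types have accepted, type $t$ is willing to accept too, whichever equilibrium the remaining types would play among themselves. This is an unraveling in which every intermediate stage is an equilibrium.

The next result also resolves ties, and it gives uniqueness.

\begin{theorem}\label{thm:unique}
Consider an ordered game in which $T$ is finite or talk is cheap. There is a candor-proof equilibrium $\os$ with the properties in Theorem~\ref{thm:general}, and it objects to every equilibrium that is not payoff-equivalent to it. Hence the candor-proof equilibrium is unique up to payoff equivalence.

If $T$ is finite, $\os$ can be taken pure. Among all equilibria, it maximizes the sender's payoffs lexicographically from the highest type down.
\end{theorem}

Proof Sketch: In an ordered game, a closed subset of a pool is candid exactly when it contains the top of the pool. Suppose that two equilibria have different payoffs and neither objects to the other. Then each type who prefers one lies below a pool top who prefers the other. This produces infinitely many pools, which is impossible. Existence follows from the constructions behind Theorem~\ref{thm:general}. See Appendix~\ref{sec:proof2}.

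On the monotone signaling games above, candor therefore selects the same payoffs as persuasiveness. We now identify the selection in the two canonical models.

\begin{theorem}\label{thm:CS}
Consider an ordered cheap-talk game with an atomless prior. There is exactly one candor-proof outcome. If any equilibrium induces the actions $a_1<\dots<a_N$, then the candor-proof outcome induces an action in each of
\[
[a_1,a_2),\ \dots,\ [a_{N-1},a_N),\ [a_N,\infty).
\]
In particular, it has the largest number of actions. It also satisfies NITS, that is, the lowest type does at least as well as if it were identified.
\end{theorem}

See Appendix~\ref{sec:proof3}. Under condition (M), there is at most one equilibrium outcome for each number of actions (Crawford and Sobel, 1982), so the selected outcome is their most informative one. Without (M), several outcomes may have the largest number of actions, and candor still selects exactly one.

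For the Spence model, let $T\subset(0,\infty)$, $u_S=a-m/t$ and $u_R=-(a-v(t))^2$. Productivity $v:T\to A$ is continuous and strictly increasing, and $M=[0,m^h]$ with $m^h>t^h(v(t^h)-v(t^l))$. This game is ordered, with $z=m$. Denote the quantile function of the prior by
\[
\theta(r)=\min\{t\in T\mid p([t^l,t])\ge r\},\qquad r\in(0,1].
\]
Let $K$ be the greatest convex function on $[0,1]$ with $K(0)\le0$ and $K\le\theta$ on $(0,1]$. Call $(l,\rho]$ a \emph{block} if $[l,\rho]$ is a maximal non-degenerate interval on which $K$ is affine. Let $a^*(r)$ be the average of $v\circ\theta$ over the block containing $r$, or $v(\theta(r))$ if there is no such block. Finally, let
\[
m^*(r)=\int_0^r\bigl(a^*(r)-a^*(s)\bigr)\,dK(s).
\]

\begin{theorem}\label{thm:spence}
For every prior, the Spence model has exactly one candor-proof outcome. The worker at quantile $r$ chooses education $m^*(r)$ and earns the wage $a^*(r)$. An equilibrium with this outcome objects to every equilibrium with a different outcome.
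\end{theorem}

See Appendix~\ref{sec:proof4}. Who pools with whom depends only on the distribution of signaling costs, and not on $v$. With types $1$ and $2$, the workers pool exactly when $p(1)\le1/2$. With types $1,2,3$ and probabilities $0.35,0.20,0.45$, as in Zeng's Example~2, $K$ has one kink, at $0.35$, so types $2$ and $3$ pool. In general, all types pool if and only if $p([t^l,t])\le t/t^h$ for all $t\in T$.

\section{Discussion}\label{sec:discussion}

\subsection{Cheap Talk with Burned Money}

A common criterion is most useful when both kinds of message are available. Take \eqref{eq:hybrid} with $\kappa=0$, uniform types on $[0,1]$, $b<1/2$ and $m^h>(1+b)^2$. This is the leading case of Austen-Smith and Banks (2000). Its equilibria range from babbling to full separation. Let $c=2b$ and $N=\lceil1/\sqrt c\,\rceil$, and define
\[
t_0=0,\qquad t_1=c,\qquad t_k=\bigl(1-(N-k)\sqrt c\bigr)^2\quad(k=2,\dots,N).
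\]

\begin{proposition}\label{prop:burn}
Up to payoff equivalence, this game has exactly one candor-proof equilibrium. Its pools are the intervals $[t_{k-1},t_k]$. The second pool burns $t_2(8b-t_2)/4$, and the other pools burn nothing.
\end{proposition}

See Appendix~\ref{sec:proof5}. Every type strictly prefers this equilibrium to full separation, which gives type $t$ at most $-b^2-2bt$.

\subsection{Games That Are Not Ordered}

The criterion also selects outside the ordered class. In the Beer-Quiche game of Cho and Kreps (1987), the surly type is candid in both pooling equilibria, and the wimp alone is candid in neither. The surly type prefers beer, so only pooling on beer is candor-proof.

In Zeng's Examples~3 and 5, and in the three cheap-talk games of his Example~8, one equilibrium is best for all types. Its payoffs are therefore the only candor-proof ones. In all these examples, candor agrees with persuasiveness.

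\subsection{Limitations}

Outside the ordered class, existence can fail. In Zeng's coordination game (his Example~6), each of two types obtains a payoff of $1$ in some equilibrium in which it separates. No equilibrium gives $1$ to both, so none is candor-proof.

Within the class, one case is settled only in part. With infinitely many types and general costly signals, Theorem~\ref{thm:general} rules out strict objections. We do not know whether ties can always be resolved there, as they are in Theorem~\ref{thm:spence} and Proposition~\ref{prop:burn}. Lemma~\ref{lem:compare} does show that a candor-proof equilibrium with finitely many non-singleton pools is unique up to payoff equivalence.

Finally, our assumptions do not cover hard evidence or the lying-cost model of Kartik (2009).

\section{Related Literature}\label{sec:literature}

The closest papers are Mailath, Okuno-Fujiwara and Postlewaite (1993) and Zeng (2025). An objection by a whole pool uses the payoff comparison of the former. Candor develops a remark in Zeng's Section~3.2, that the high type in his three-type example gains whether or not the medium type follows. For pure equilibria of monotone games with finitely many types, Theorem~\ref{thm:general}(ii) is Zeng's Lemma~3, which he derives from an extension result of Mailath, Okuno-Fujiwara and Postlewaite. Our splicing lemma plays the role of that result without requiring that the sender always prefer higher actions. The relaxation behind it follows Wilson (1977), where each contract must at least break even. The unraveling interpretation goes back to Grossman (1981) and Milgrom (1981).

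For cheap talk, Farrell's (1993) neologism-proofness can reject every equilibrium. Chen, Kartik and Sobel (2008) show that NITS selects a unique outcome under (M). Gordon, Kartik, Lo, Olszewski and Sobel (2024) obtain a unique selection from weak dominance and from learning, using monotone strategies and a regularity condition. With finitely many types, S\'emirat and Forges (2025) show that better-response dynamics started from full revelation converge to one partition with the largest number of cells, and that it passes several refinements. The monotone structure of cheap-talk equilibria is known from these papers and from Gordon (2010). What is new in Theorem~\ref{thm:CS} is that an extremal equilibrium is selected without (M), by a criterion that uses no order on messages and also selects under costly signaling.

The convexification in Theorem~\ref{thm:spence} is the ironing method of Myerson (1981). Rayo (2013) and Onuchic and Ray (2023) solve closely related problems in which a designer commits to monotone categories, and our bound on the highest type's payoff parallels the envelope argument of the latter. Karamychev and Visser (2017) study ex ante optimal equilibria with burned money, and they also find burning confined to the second interval. Gieczewski and Titova (2026) study coalitional selection in disclosure games with type-independent preferences.

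\section{Concluding Remarks}\label{sec:conclusion}

Selection under costly signaling and under cheap talk can rest on the same principle: an equilibrium is spoken for by the types who have nothing to hide in it. In the Spence model with finitely many types, this gives the lexicographically maximum outcome, and it extends that selection to every prior. In the Crawford--Sobel model, it gives a unique outcome with the largest number of actions.

Two questions seem natural. Does every ordered game have a candor-proof equilibrium? Is there a learning or bargaining process that leads to the candor-proof outcome in both models?

\appendix
\section{Proofs}\label{sec:proofs}

Throughout, the game is ordered and $u=u_S$. Assumption~\ref{A3} has three immediate consequences.
\begin{itemize}
\item[(S1)] Let $z(x)<z(x')$. If a type weakly prefers $x'$ to $x$, all higher types strictly prefer $x'$. If a type weakly prefers $x$ to $x'$, all lower types strictly prefer $x$.
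\item[(S2)] Let $x\ne x'$ and $s<t$. If $s$ weakly prefers $x$ to $x'$ and $t$ weakly prefers $x'$ to $x$, then $z(x)<z(x')$.
\item[(S3)] If two types weakly prefer $x$ to $x'$, so does every type between them.
\end{itemize}

We begin with two lemmas on objections.

\begin{lemma}\label{lem:top}
A non-empty closed subset of a pool $P$ is candid if and only if it contains $\max P$. Hence $\sigma'$ objects to $\sigma$ if and only if, in some pool of $\sigma'$, the top type weakly prefers $\sigma'$ and some type strictly prefers $\sigma'$. It strictly objects if and only if the top type of one of its pools strictly prefers it.
\end{lemma}

\begin{proof}
Beliefs on $L$ induce exactly the actions in $[y(m,\min L),y(m,\max L)]$. Suppose that $\max P\in L$, and let $t\in L$. The further actions induced by beliefs on $P$ lie below $y(m,t)$. By Assumption~\ref{A2}, they are worse for $t$ than $y(m,t)$, so $L$ is candid.

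Suppose instead that $t=\max L<\max P$. The best action for $t$ induced on $L$ is $y(m,t)$. A slightly higher action is induced on $P$ and is strictly better, so $L$ is not candid. For the remaining claims, take $L$ to consist of the top type and a type who strictly gains.
\end{proof}

\begin{lemma}\label{lem:compare}
Suppose that $\sigma$ and $\sigma'$ are not payoff-equivalent and neither objects to the other. Then $T$ is infinite, and both equilibria have infinitely many non-singleton pools.
\end{lemma}

\begin{proof}
Say $t_1$ strictly prefers $\sigma'$, and take a pool of $\sigma'$ containing $t_1$. By Lemma~\ref{lem:top}, its top $t_2$ strictly prefers $\sigma$, so $t_2>t_1$. Likewise, the top $t_3$ of a pool of $\sigma$ containing $t_2$ strictly prefers $\sigma'$, so $t_3>t_2$. Continuing, we obtain non-singleton pools with strictly increasing tops, alternately from the two equilibria.
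\end{proof}

We next introduce the relaxation. The quantile function $\theta$, defined in Section~\ref{sec:ordered}, is non-decreasing and left-continuous. It maps Lebesgue measure to $p$, so its range is dense in $T$. A Borel map $\xi$ into $X$ is \emph{acceptable} on an interval $I\subseteq(0,1]$ if
\[
\int_I f(\xi(r))\,h(\theta(r),\xi(r))\,dr\ge0
\]
for every bounded Borel $f:X\to[0,\infty)$. It is \emph{tight} if equality always holds. Acceptability says that a finite signed measure on $X$ is non-negative, so it suffices to check continuous $f$. It is preserved when maps on adjacent intervals are joined.

A \emph{plan of length} $\rho\in(0,1]$ is a left-continuous acceptable map $\xi:(0,\rho]\to X$ such that $z\circ\xi$ is non-decreasing and
\begin{equation}\label{eq:IC}
u(\theta(r),\xi(r))\ge u(\theta(r),\xi(r'))\qquad\text{for all }r,r'\in(0,\rho].
\end{equation}
A plan of length $1$ is \emph{full}. Let $Y_\xi$ be the closure of the range of $\xi$, and let $U_\xi(t)=\max_{x\in Y_\xi}u(t,x)$. Thus $U_\xi(\theta(r))=u(\theta(r),\xi(r))$. Define
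\[
g(\rho)=\sup\{u(\theta(\rho),\eta(\rho))\mid\eta\text{ is a plan of length }\rho\}.
\]
For every $m$, the constant map $(m,y(m,t^l))$ is a plan of any length. Hence
\begin{equation}\label{eq:IR}
g(\rho)\ge\underline u(\theta(\rho)).
\end{equation}
A full plan $\xi$ is \emph{maximal} if $U_\xi(\theta(\rho))\ge g(\rho)$ for all $\rho$.

\begin{lemma}\label{lem:basic}
Let $\xi$ be a plan of length $\rho$.
\begin{enumerate}
\item[(i)] The index $z$ is injective on $Y_\xi$. Each level set of $\xi$ is an interval containing its right endpoint, which we call a \emph{cut}. If $r$ is a cut, the restriction of $\xi$ to $(0,r]$ is a plan.
\item[(ii)] If $r$ is a cut, then $h(\theta(r),\xi(r))\ge0$. Hence the constant map $\xi(r)$ is acceptable on any interval to the right of $r$.
\item[(iii)] For every $l<\rho$, $\xi$ is acceptable on $(l,\rho]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:IC} and compactness, each element of $Y_\xi$ is optimal in $Y_\xi$ for some type. By Assumption~\ref{A3}, two distinct elements cannot have the same index. The claim on level sets follows from monotonicity and left-continuity. For the restriction, multiply $f$ by the indicator of $\{z\le z(\xi(r))\}$.

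(ii) Let $I_\delta=\{r'\mid z(\xi(r))-\delta<z(\xi(r'))\le z(\xi(r))\}$. This interval ends at $r$ and has positive length. Since $h$ increases in the type, acceptability gives $\int_{I_\delta}h(\theta(r),\xi(r'))\,dr'\ge0$. By (i), $z$ has a continuous inverse on the compact set $Y_\xi$. Divide by the length of $I_\delta$ and let $\delta\to0$.

(iii) Deleting $(0,l]$ splits at most one level set. On that set the integrand $h$ is non-decreasing and has a non-negative integral. Its integral over the remaining upper part is therefore non-negative.
\end{proof}

\begin{lemma}\label{lem:eqplan}
For every equilibrium $\sigma$, there is a tight full plan $\xi$ such that $(\theta,\xi)$ has law $\pi_\sigma$ and $U_\xi=U_\sigma$. If $P_\sigma(x)$ is a pool with top $t$, then one of the following holds:
\begin{enumerate}
\item[(a)] $(t,x)=(\theta(\rho),\xi(\rho))$ for some cut $\rho$;
\item[(b)] $P_\sigma(x)=\{t\}$, $h(t,x)=0$, and $(t,x)$ is a limit of points $(\theta(\rho_n),\xi(\rho_n))$, where each $\rho_n$ is a cut.
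\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the projection of $\supp\,\pi_\sigma$ on $X$. Each element of $Y$ is optimal in $Y$ for some type, so $z$ is injective on $Y$. By (S2), $t$ and $z(x)$ are comonotone under $\pi_\sigma$. Their joint law is therefore that of $(\theta,\zeta)$, where $\zeta$ is the left-continuous quantile function of $z(x)$. Put $\xi=(z|_Y)^{-1}\circ\zeta$.

By left-continuity, $\supp\,\pi_\sigma$ is the closure of the set of points $(\theta(r),\xi(r))$. This gives \eqref{eq:IC} and $U_\xi=U_\sigma$. The receiver's first-order condition holds after every message, and the treatment is a function of the message. Hence $\xi$ is tight.

Now fix a pool, and let $\rho=\sup\{r\mid z(\xi(r))\le z(x)\}$, with $\sup\emptyset=0$. For $s\in P_\sigma(x)$, the point $(s,x)$ is a limit of points $(\theta(r_n),\xi(r_n))$. We may assume that all $r_n\le\rho$ or that all $r_n>\rho$.

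In the first event, $\xi(\rho)=x$, $\rho$ is a cut, and $s\le\theta(\rho)$. In the second event, $r_n\to\rho$, $s=\theta(\rho+)$ and $x=\xi(\rho+)$. The cuts $\rho_n$ that end the level sets of the $r_n$ then also converge to $\rho$, and tightness on $(\rho,\rho_n]$ gives $h(s,x)=0$.

If only the second event occurs, we have (b). If the first occurs for some member of the pool, then $h(\theta(\rho),x)\ge0$ by Lemma~\ref{lem:basic}(ii). So $s\le\theta(\rho)$ in the second event too, and we have (a).
\end{proof}

\begin{lemma}\label{lem:compact}
Every sequence of full plans has a subsequence $\xi_n$ that converges almost everywhere to a full plan $\xi$, with $U_{\xi_n}\to U_\xi$ uniformly. In particular, $\mathcal U=\{U_\xi\mid\xi\text{ is a full plan}\}$ is compact.
\end{lemma}

\begin{proof}
By the theorems of Arzel\`a--Ascoli and Helly, we may assume that $U_{\xi_n}\to U$ uniformly and $z\circ\xi_n\to\zeta$ pointwise. Any cluster point $x$ of $\xi_n(r)$ satisfies $z(x)=\zeta(r)$ and $u(\theta(r),x)=U(\theta(r))$. By Assumption~\ref{A3}, there is only one such point. Hence $\xi_n$ converges pointwise to a map $\tilde\xi$, and
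\begin{equation}\label{eq:limit}
u(\cdot,\tilde\xi(r))\le U,\qquad u(\theta(r),\tilde\xi(r))=U(\theta(r)).
\end{equation}
As in Lemma~\ref{lem:basic}(i), $z$ is injective on the closure of the range of $\tilde\xi$. Since $\zeta$ is monotone, the left limit $\xi(r)=\tilde\xi(r-)$ exists and equals $\tilde\xi(r)$ outside a countable set. As $\theta$ is left-continuous, $\xi$ also satisfies \eqref{eq:limit}. So \eqref{eq:IC} holds and $U_\xi=U$. Acceptability follows from bounded convergence with continuous $f$.
\end{proof}

The next two lemmas are the main constructions.

\begin{lemma}[Splicing]\label{lem:splice}
Let $\xi$ be a full plan and $\eta$ a plan of length $\rho$. Put $t=\theta(\rho)$, $x=\eta(\rho)$ and $J=\{s\in T\mid u(s,x)\ge U_\xi(s)\}$. If $t\in J$, there is a full plan $\xi'$ such that $U_{\xi'}\ge u(\cdot,x)$ on $T$ and $U_{\xi'}(s)\ge U_\xi(s)$ for all $s\ge\min J$.
\end{lemma}

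\begin{proof}
The set $J$ is closed, and by (S3) it contains every type between two of its members. Let $\rho'\ge\rho$ be the largest $r$ with $\theta(r)\in J$, which exists by left-continuity. Define
\[
\xi'=\eta\ \text{ on }(0,\rho],\qquad \xi'=x\ \text{ on }(\rho,\rho'],\qquad \xi'=\xi\ \text{ on }(\rho',1].
\]
This map is left-continuous, and it is acceptable by Lemma~\ref{lem:basic}(ii) and (iii). For $r>\rho'$, the type $\theta(r)>t$ strictly prefers $\xi(r)$ to $x$, while $t$ weakly prefers $x$. By (S2), $z(\xi(r))>z(x)$. Hence $z\circ\xi'$ is non-decreasing.

By (S1), all types $s\ge t$ weakly prefer $x$ to every value of $\eta$. All types in $J$, and by (S1) all types below $t$, weakly prefer $x$ to every $\xi(r)$ with $r>\rho'$. Every quantile weakly prefers its own treatment under $\xi'$ to $x$. Together with \eqref{eq:IC} for $\eta$ and $\xi$, these three facts give \eqref{eq:IC} for $\xi'$.

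Since $x$ is a value of $\xi'$, we have $U_{\xi'}\ge u(\cdot,x)$, and thus $U_{\xi'}\ge U_\xi$ on $J$. Above $\max J$, the two payoff functions agree on the range of $\theta$, and hence everywhere by continuity.
\end{proof}

\begin{lemma}[Slack]\label{lem:slack}
Let $0\le l<r\le1$, $t=\theta(r)$, and $x=(m,a)\in X$ with $\int_l^r h(\theta(r'),x)\,dr'>0$. If $l>0$, suppose that there is a plan $\eta$ of length $l$ such that $s=\theta(l)$ and $x_0=\eta(l)$ satisfy
\[
s<t,\qquad x_0\ne x,\qquad u(s,x_0)\ge u(s,x),\qquad u(t,x)\ge u(t,x_0),
\]
and, under Assumption~\ref{A4}(b), $u(s,x_0)\ge\underline u(s)$. Then $g(r)>u(t,x)$.
\end{lemma}

\begin{proof}
Let $q$ be the distribution of $\theta$ conditional on $(l,r]$, and write $\hat x(m')=(m',y(m',q))$. We have $a<y(m,q)\le y(m,t)$, so $u(t,\hat x(m))>u(t,x)$ by Assumption~\ref{A2}. If $l=0$, the constant plan $\hat x(m)$ proves the claim.

Let $l>0$. We first find $x'=\hat x(m')$ such that
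\begin{equation}\label{eq:deter}
u(s,x')\le u(s,x_0)\qquad\text{and}\qquad u(t,x')>u(t,x).
\end{equation}
Under cheap talk, (S2) shows that the action of $x_0$ is below $a$. Type $s$ weakly prefers that action to $a$, and so by strict quasi-concavity prefers it to $y(m,q)>a$. Thus $m'=m$ works.

Under costly signals, $m'=m$ works unless $u(s,\hat x(m))>u(s,x_0)$. In that case, note that $u(s,\hat x(m^h))<\underline u(s)\le u(s,x_0)$. By continuity, some $m'>m$ satisfies $u(s,\hat x(m'))=u(s,x_0)\ge u(s,x)$. By Assumption~\ref{A4}(b), $z(\hat x(m'))>z(x)$, so (S1) gives \eqref{eq:deter}.

By \eqref{eq:deter} and (S2), $z(x_0)<z(x')$. Let $l'$ be the largest quantile in $[l,r]$ whose type weakly prefers $x_0$ to $x'$. Then $l'<r$. Extend $\eta$ by $x_0$ on $(l,l']$ and by $x'$ on $(l',r]$.

The extension satisfies \eqref{eq:IC} by (S1). It is acceptable on $(l,l']$ by Lemma~\ref{lem:basic}(ii). It is acceptable on $(l',r]$ because $h(\theta(\cdot),x')$ is non-decreasing and integrates to zero over $(l,r]$. It is therefore a plan of length $r$, and $g(r)\ge u(t,x')>u(t,x)$.
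\end{proof}

\begin{lemma}\label{lem:implement}
(i) For every maximal plan, there is a tight maximal plan $\xi$ with the same payoffs such that $\xi(r)$ depends only on $\theta(r)$. (ii) For every tight maximal plan $\xi$, some equilibrium has payoffs $U_\xi$ and has the law of $(\theta,\xi)$ as its outcome.
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:compact}, among the full plans with the given payoffs we can choose $\xi$ to minimize $\int_0^1z(\xi(r))\,dr$. Suppose that $r<r'$, $\theta(r)=\theta(r')$ and $\xi(r)\ne\xi(r')$. Let $\rho\in[r,r')$ be the cut that ends the level set of $r$, and replace $\xi$ by $\xi(\rho)$ on $(\rho,r']$. The type concerned is indifferent to this change. By Lemma~\ref{lem:basic}, we obtain a full plan with the same payoffs and a smaller integral, a contradiction. Hence $\xi(r)$ depends only on $\theta(r)$.

Suppose that $\xi$ is not tight. Only countably many level sets are non-degenerate. So either $h(\theta,\xi)$ has a positive integral over a non-degenerate level set, or it is positive on a singleton level set. Let this level set have value $x$ and endpoints $l_0\le r$.

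If $l_0$ does not belong to the level set, then $l_0$ is zero or a cut, and we put $l=l_0$. Otherwise, every level set to the left of $l_0$ ends strictly before $l_0$, so cuts accumulate at $l_0$ from below. We then let $l<l_0$ be a cut close enough to $l_0$. In every case $\int_l^rh(\theta(r'),x)\,dr'>0$. For a singleton, this uses the left-continuity of $\theta$.

If $l>0$, then $\xi(l)\ne x$, and therefore $\theta(l)<\theta(r)$. The restriction of $\xi$ to $(0,l]$ meets the other hypotheses of Lemma~\ref{lem:slack}, by \eqref{eq:IC}, \eqref{eq:IR} and maximality. That lemma gives $g(r)>U_\xi(\theta(r))$, contradicting maximality.

(ii) Name each $(m,a)\in Y_\xi$ by the message $(m,w(a))$, where $w:A\to[0,1]$ is affine and injective. If $W$ is a singleton, name it by $m$. In that case $u$ increases strictly in $a$, so distinct elements of $Y_\xi$ have distinct signals.

Type $t$ draws a treatment from the conditional law of $\xi$ given $\theta=t$ and sends its name. For almost every type, this is optimal within $Y_\xi$. On the exceptional null set, let the type choose the optimal element of $Y_\xi$ with the lowest index.

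After the name of $x=(m,a)$, the receiver takes $a$ and believes the conditional law of $\theta$ given $\xi=x$. By tightness, $a$ is the best response for almost every $x$. On the exceptional null set, use the mixture of $t^l$ and $t^h$ to which $a$ is the best response. It exists because $x\in X$.

After any other message, the receiver believes that the type is $t^l$. By maximality, \eqref{eq:IR} and continuity, $U_\xi\ge\underline u$. So no type gains from such a message.
\end{proof}

Call a full plan $\xi$ \emph{unimprovable} if there are no $U\in\mathcal U$ and $s\in T$ such that $U(s)>U_\xi(s)$ and $U(t)\ge U_\xi(t)$ for all $t\ge s$.

\begin{lemma}\label{lem:object}
Let $\os$ be an equilibrium with the payoffs of a full plan $\xi$. (i) If $\xi$ is maximal, no equilibrium strictly objects to $\os$. (ii) Every unimprovable plan is maximal. If $\xi$ is unimprovable, then $\os$ is candor-proof.
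\end{lemma}

\begin{proof}
(i) Let $\eta$ be the plan of an equilibrium $\sigma$. At each cut $\rho$ of $\eta$, we have $U_\sigma(\theta(\rho))\le g(\rho)\le U_\xi(\theta(\rho))$. By Lemma~\ref{lem:eqplan} and continuity, $U_\sigma\le U_\xi$ at the top of every pool of $\sigma$. Now apply Lemma~\ref{lem:top}.

(ii) A plan that is not maximal can be improved by Lemma~\ref{lem:splice}. Let $\xi$ be unimprovable, and suppose that $\sigma$ objects to $\os$. By (i) and Lemma~\ref{lem:top}, some pool $P_\sigma(x)$ has a top $t$ with $u(t,x)=U_\xi(t)$ and a member $s<t$ with $u(s,x)>U_\xi(s)$. Case (a) of Lemma~\ref{lem:eqplan} applies, so $(t,x)=(\theta(\rho),\eta(\rho))$ for a cut $\rho$ of the plan $\eta$ of $\sigma$. Splice the restriction of $\eta$ to $(0,\rho]$ into $\xi$. This strictly helps $s$ and hurts no higher type, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:proof1}

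For a plan $\eta$ of length $\rho$, let $\mathcal U_\eta=\{U\in\mathcal U\mid U(\theta(\rho))\ge u(\theta(\rho),\eta(\rho))\}$. This set is closed. Take finitely many plans $\eta_1,\dots,\eta_k$, with lengths $\rho_1\ge\dots\ge\rho_k$.

Start from any full plan. For $i=1,\dots,k$ in turn, splice in $\eta_i$ if the current payoff function is not in $\mathcal U_{\eta_i}$. By Lemma~\ref{lem:splice}, step $i$ hurts no type weakly above $\theta(\rho_i)$, so it preserves the earlier inequalities. Thus the sets $\mathcal U_\eta$ have the finite intersection property. By Lemma~\ref{lem:compact} they have a common element, so a maximal plan exists.

Lemma~\ref{lem:implement} provides an equilibrium $\os$ with its payoffs. Part (i) is Lemma~\ref{lem:object}(i). Part (iii) follows from \eqref{eq:IR} and continuity.

For part (ii), let $\rho=p([t^l,t])$, so that $\theta(\rho)=t$. The proof of Lemma~\ref{lem:eqplan} uses only Assumptions~\ref{A1} and \ref{A3}, which $G^t$ inherits. After rescaling quantiles, an equilibrium $\sigma$ of $G^t$ thus gives a plan of length $\rho$. Hence $U_\sigma(t)\le g(\rho)\le U_{\os}(t)$. These arguments apply to any equilibrium with the payoffs of a maximal plan. \qed

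\subsection{Proof of Theorem~\ref{thm:unique}}\label{sec:proof2}

Case 1: $T$ is finite. Since $\mathcal U$ is compact, it has a lexicographic maximum, taken from the highest type down. The corresponding plan is unimprovable. By Lemmas~\ref{lem:implement} and \ref{lem:object}, its payoffs are those of a pure candor-proof equilibrium $\os$. By Lemma~\ref{lem:eqplan}, $\mathcal U$ contains the payoffs of every equilibrium, so $\os$ is lexicographically maximal among equilibria. By Lemma~\ref{lem:compare}, $\os$ objects to every equilibrium that is not payoff-equivalent to it.

Case 2: Talk is cheap. We drop $m$ from the notation. Let $a<a'$ be two values of a plan, and let $r$ be the cut that ends the level set of $a$. By Lemma~\ref{lem:basic}(ii), $a\le y(\theta(r))$. Since $\theta(r)$ weakly prefers $a$ to $a'$, Assumption~\ref{A2} gives $a'>y(\theta(r))+\varepsilon\ge a+\varepsilon$. Every plan therefore has finitely many values, and its level sets have the form $(l,r]$. In particular, every equilibrium has finitely many pools, and each satisfies Lemma~\ref{lem:eqplan}(a).

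Let $\xi$ be a tight maximal plan, and let $\os$ be the equilibrium given by Lemma~\ref{lem:implement}(ii). Let $\rho$ be a cut of any plan $\eta$, and put $t=\theta(\rho)$, $a=\eta(\rho)$ and $\bar a=\xi(\rho)$. We claim that
\begin{equation}\label{eq:star}
\text{either }\ \bar a=a,\qquad\text{or }\ \bar a>a\ \text{ and }\ u(t,\bar a)>u(t,a).
\end{equation}
Maximality gives $u(t,\bar a)\ge u(t,a)$. As $a\le y(t)$, Assumption~\ref{A2} gives $\bar a\ge a$.

Suppose that $\bar a>a$ and that $t$ is indifferent. Then $\bar a>y(t)$, so $h(\theta(r'),\bar a)<0$ for all $r'\le\rho$. Let $(l_0,r]$ be the level set of $\xi$ containing $\rho$. The integral of $h(\theta(\cdot),\bar a)$ over it is non-negative. Hence $\theta(r)>t$ and $\int_\rho^rh(\theta(r'),\bar a)\,dr'>0$. By (S1), $\theta(r)$ prefers $\bar a$ to $a$. Lemma~\ref{lem:slack}, with $l=\rho$, $x_0=a$ and $x=\bar a$, gives $g(r)>U_\xi(\theta(r))$. This contradicts maximality and proves \eqref{eq:star}.

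Now let $t$ be the top of a pool with action $a$ in an equilibrium $\sigma$, and suppose that $t$ weakly prefers $\sigma$ to $\os$. By \eqref{eq:star}, $a$ is also induced in $\os$. So no member of the pool strictly prefers $\sigma$. By Lemma~\ref{lem:top}, $\os$ is candor-proof. By Lemma~\ref{lem:compare}, it objects to every equilibrium that is not payoff-equivalent to it. \qed

\subsection{Proof of Theorem~\ref{thm:CS}}\label{sec:proof3}

By Theorem~\ref{thm:unique}, any candor-proof equilibrium $\sigma$ has the payoffs of $\os$. Consider the finite set of actions induced by $\sigma$ or by $\os$. In both equilibria, almost every type obtains its best payoff from this set. By Assumption~\ref{A3}, all but finitely many types have a unique best action in it. Since the prior is atomless, the two outcomes coincide.

Let an equilibrium induce $a_1<\dots<a_N$. Let $\rho$ be the cut of its plan that ends the level set of $a_k$, and put $t=\theta(\rho)$. By \eqref{eq:star}, $\os$ induces either $a_k$ or an action $\bar a>a_k$ with $u(t,\bar a)>u(t,a_k)$. If $k<N$, then $u(t,a_k)\ge u(t,a_{k+1})$, so strict quasi-concavity forces $\bar a<a_{k+1}$. Finally, NITS is Theorem~\ref{thm:general}(iii) at $t^l$. \qed

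\subsection{Proof of Theorem~\ref{thm:spence}}\label{sec:proof4}

Extend $\theta$ by $\theta(0)=0$. It is then lower semicontinuous on $[0,1]$, and $K$ is its convex envelope. Hence $K$ is continuous, $K(0)=0$, $K(1)=t^h$, and $K$ is affine on each component of the open set $\{K<\theta\}$. In particular, $K=\theta$ at the endpoints of each block. Since $K(r)\ge t^lr$, we have $K'\ge t^l>0$ almost everywhere.

If $\theta$ is constant on an interval, then $K<\theta$ on its interior, because $K$ is strictly increasing. So $K$ is affine on that interval. Write $V=v\circ\theta$ and $r_t=K^{-1}(t)$.

Let $a$ be non-decreasing and let $m(r)=K(r)a(r)-\int_0^ra\,dK$. Then, for all $t\in T$ and $r\in(0,1]$,
\begin{equation}\label{eq:env}
t\,a(r)-m(r)=\int_0^{r_t}a\,dK+\int_r^{r_t}\bigl(a(r)-a(s)\bigr)\,dK(s)\le\int_0^{r_t}a\,dK,
\end{equation}
with equality if $a$ is constant from $r$ to $r_t$.

Step 1: $\xi^*=(m^*,a^*)$ is a tight full plan. Both coordinates are non-decreasing and left-continuous, and $0\le m^*\le t^h(v(t^h)-v(t^l))<m^h$. Tightness holds because $\xi^*$ is constant on each block, $a^*$ averages $V$ there, and $a^*=V$ elsewhere.

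Let $t=\theta(r)$. If $K(r)=t$, then $r_t=r$. Otherwise $r$ lies in the interior of a block $(l,\rho]$, and $K(r)<t\le\theta(\rho)=K(\rho)$. Then $r_t$ lies in the same block. In both cases \eqref{eq:env} holds with equality, which proves \eqref{eq:IC}. Moreover, $t\,U_{\xi^*}(t)=\int_0^{r_t}a^*\,dK$ for all $t\in T$.

Step 2: Every full plan $\xi=(m,a)$ satisfies $U_\xi(t^h)\le U_{\xi^*}(t^h)$. As $m$ is non-decreasing, \eqref{eq:IC} shows that $a$ is too. For $r<r'$, it also gives
\[
m(r')-m(r)\ge\theta(r)\bigl(a(r')-a(r)\bigr)\ge K(r)\bigl(a(r')-a(r)\bigr).
\]
Let $D(r)=m(r)-K(r)a(r)+\int_0^ra\,dK$. It follows that
\[
D(r')-D(r)\ge-\bigl(a(r')-a(r)\bigr)\bigl(K(r')-K(r)\bigr).
\]
Sum this over ever finer partitions of an interval. Since $K$ is uniformly continuous, $D$ is non-decreasing. Also, $D(0+)=m(0+)\ge0$.

On a non-degenerate level set $I$ of $\xi$, acceptability bounds $a$ by the average of $V$ over $I$. As $V$ and $K'$ are both non-decreasing, Chebyshev's integral inequality gives $\int_Ia\,dK\le\int_IV\,dK$. At all other points, $a\le V$ by Lemma~\ref{lem:basic}(ii). Therefore
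\begin{equation}\label{eq:chain}
t^hU_\xi(t^h)=\int_0^1a\,dK-D(1)\le\int_0^1V\,dK=\int_0^1a^*\,dK=t^hU_{\xi^*}(t^h).
\end{equation}

Step 3: If \eqref{eq:chain} holds with equality, then $U_\xi\le U_{\xi^*}$, with strict inequality at some type unless $\xi=\xi^*$. Equality forces $D\equiv0$. It also forces $a$ to equal the average of $V$ on each non-degenerate level set, and $a=V$ almost everywhere else. By the equality case of Chebyshev's inequality, $V$ or $K'$ is almost everywhere constant on each such level set. In either case $K$ is affine there, so the level set lies in one block, up to an endpoint.

Hence $a$ and $a^*$ have the same average on each block, and they agree almost everywhere outside the blocks. On a block, $a$ is non-decreasing while $a^*$ and $K'$ are constant. It follows that
\[
\int_0^ra\,dK\le\int_0^ra^*\,dK\qquad\text{for all }r,
\]
strictly in the interior of any block on which $a$ is not constant. Since $D\equiv0$, \eqref{eq:env} applies to $\xi$ and gives $U_\xi\le U_{\xi^*}$.

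If $a$ is constant on every block, then $a=a^*$ by left-continuity, and so $\xi=\xi^*$. Otherwise $a$, and hence $V$, is not constant on some block $(l,\rho]$. Choose $r\in(l,\rho)$ with $t=\theta(r)<\theta(\rho)$. Then $K(l)<t<K(\rho)$, so $r_t\in(l,\rho)$ and $U_\xi(t)<U_{\xi^*}(t)$.

Step 4: Conclusion. By Steps 2 and 3, $\xi^*$ is unimprovable. By Lemmas~\ref{lem:implement}(ii) and \ref{lem:object}(ii), it gives the outcome of a candor-proof equilibrium $\os$. Apply Steps 2 and 3 to the plan of any equilibrium $\sigma$ with a different outcome. Either $t^h$ strictly prefers $\os$, or $\os$ Pareto-dominates $\sigma$. In both cases $\os$ objects to $\sigma$, by Lemma~\ref{lem:top}. \qed

\subsection{Proof of Proposition~\ref{prop:burn}}\label{sec:proof5}

The choice of $N$ gives $c<t_2\le4c$ and $t_N=1$. For $k\ge3$, we have $t_{k-1}=(\sqrt{t_k}-\sqrt c)^2$. For $l<t$, let $x(l,t)$ have the action $(l+t)/2$ and the signal
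\[
m(l,t)=ct-\tfrac14(t-l+c)^2.
\]
Direct expansion gives
\begin{equation}\label{eq:burn}
u(s,x(l,t))=-cs+(s-l)(t-s)\qquad\text{for all }s.
\end{equation}
Moreover, $m(l,t)\ge0$ if and only if $l\ge(\sqrt t-\sqrt c)^2$.

Give the pool $[t_{k-1},t_k]$ the treatment $x(t_{k-1},t_k)$. The resulting signals are those in the statement. By \eqref{eq:burn}, type $s$ obtains at least $-cs$ in its own pool and at most $-cs$ in any other. If unused messages are attributed to type $0$, they yield at most $-(s+b)^2\le-cs$. We thus have an equilibrium $\os$ with $U_{\os}(s)\ge-cs$, where equality holds only at the points $t_k$.

Let $\sigma$ be any equilibrium, and let $(m,a)$ be its plan. Here $\theta(r)=r$. The function $U_\sigma$ is Lipschitz, and the envelope theorem gives $U_\sigma'(s)=2(a(s)-s)-c$ almost everywhere. By tightness,
\[
U_\sigma(t)=U_\sigma(0)-ct
\]
at every cut $t$. By Lemma~\ref{lem:eqplan}, the same holds at the top of every pool. By (S1) and tightness, a non-singleton pool is an interval whose action is its midpoint.

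Suppose that $\sigma$ objects to $\os$ through a pool $[l,t]$. Payoffs are non-positive, so $U_\sigma(0)\le0$. Since $t$ weakly gains, we must have $U_\sigma(0)=0$ and $t=t_k$ for some $k$. Then $t$ is indifferent, so another member strictly gains. Hence $l<t$, and the treatment of the pool is $x(l,t)$.

Since $U_\sigma(0)=0$, type $0$ obtains the action $b$. By Lemma~\ref{lem:eqplan}, its pool is not a singleton, so it is $[0,c]$. It follows that $l\ge t_{k-1}$. This is trivial for $k=1$. For $k=2$ it holds because distinct pools share at most one type. For $k\ge3$ it follows from $m(l,t)\ge0$.

By \eqref{eq:burn}, no member of $[l,t]$ then strictly prefers $\sigma$, a contradiction. Thus $\os$ is candor-proof. It has finitely many pools, so Lemma~\ref{lem:compare} gives uniqueness. \qed

\end{document}
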